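\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newcommand{\ISRTJ}{\textup{ISR-TJ}}

\title{A Short Proof of the Linear Kernel for\\ Independent Set Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $k$ tokens on an independent set $I_s$ of a graph $G$. Can they be brought to a second independent set $I_t$, one jump at a time, with no two tokens ever adjacent? Bousquet and Cranston proved that this problem has a kernel with $O(k)$ vertices on $K_{3,r}$-minor-free graphs, and one with $39k$ vertices on planar graphs.

We give a short, elementary proof of their theorem. It rests on one counting lemma and one exchange argument, and it looks at only two jumps of a reconfiguration sequence. For planar graphs the method gives a kernel with $27k$ vertices. With one further argument it gives a linear kernel whenever a fixed minor is excluded, as conjectured by Bousquet, De Meyer, and Pierron.
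\end{abstract}

\section{Introduction}

A \emph{reconfiguration problem} asks whether one solution of a combinatorial problem can be turned into another by small changes, each of which yields a solution. Here the solutions are the independent sets of size $k\ge1$ in a graph $G$, pictured as placements of $k$ tokens. A change is a \emph{jump}~\cite{KMM}: one token moves to any other vertex, provided that the result is again an independent set of size $k$. Two such sets are \emph{equivalent} in $G$ if a sequence of jumps leads from one to the other. The problem \ISRTJ{} asks whether two given sets $I_s$ and $I_t$ are equivalent. It is PSPACE-complete already for planar graphs~\cite{HD}, so it is natural to treat $k$ as a parameter.

\paragraph*{Parameterized Algorithms.}
A \emph{kernel of size $f(k)$} is a polynomial-time algorithm that replaces each instance by one with the same answer and at most $f(k)$ vertices. Ito, Kami\'nski, and Ono~\cite{IKO} showed that \ISRTJ{} is fixed-parameter tractable on planar graphs, and Bousquet, Mary, and Parreau~\cite{BMP} gave a polynomial kernel for graphs with no $K_{r,r}$ subgraph. The survey~\cite{BMNS} asked for a linear kernel in the planar case. After a quadratic kernel of Cranston, M\"uhlenthaler, and Peyrille~\cite{CMP}, Bousquet and Cranston settled the question with the following theorem. Our main purpose is to give it a simpler proof.

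\begin{theorem}[Bousquet--Cranston~\cite{BC}]\label{thm:main}
For every fixed $r\ge1$, \ISRTJ{} on $K_{3,r}$-minor-free graphs has a kernel of size $O(k)$.
\end{theorem}

By a second, longer argument they obtained the bound $39k$ for planar graphs. Our lemmas about tokens apply to planar graphs unchanged, and Euler's formula then gives a better constant.

\begin{theorem}\label{thm:planar}
\ISRTJ{} on planar graphs has a kernel of size $27k$.
\end{theorem}

The proof in~\cite{BC} sorts the vertices into classes by their neighborhoods in $I_s\cup I_t$. The hard classes are those with exactly two such neighbors, because by the time a token can enter one of them, other tokens may have moved next to most of its vertices. To control this, Bousquet and Cranston study a shortest sequence that unlocks a large class and confine its moves to a connected subgraph. They then route the tokens through a specially built independent set.

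We need neither step. We choose a class in which two nonadjacent vertices \emph{cannot} be blocked in this way, so the earlier moves do not matter. We also show that, in a large graph, the ability to trade one token for two is enough to reach an \emph{arbitrary} large independent set, so nothing has to be built. The only outside result in the proof of Theorem~\ref{thm:main} is that graphs excluding a minor have bounded degeneracy.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:planar} proves Theorem~\ref{thm:planar}. Section~\ref{sec:minor}, which is needed for neither, takes the method further.

\begin{theorem}\label{thm:minor}
For every fixed graph $H$, \ISRTJ{} on $H$-minor-free graphs has a kernel of size $O(k)$.
\end{theorem}

This proves Conjecture~1.5 of~\cite{BDP} and answers the part of Question~3 of~\cite{BC} that concerns $K_r$-minor-free graphs. All three kernels are induced subgraphs of the input, with $I_s$ and $I_t$ unchanged.

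\paragraph*{Related work: Origins of the Method.}
The closest work is that of Bousquet, De Meyer, and Pierron~\cite{BDP}, who give a linear kernel for bounded treewidth. Their Lemma~3.1 says that a large sparse instance is a \textsf{yes}-instance if some set of sufficiently large constant size sees at most one vertex of $I_s$ and at most one of $I_t$. They sketch how this shortens the proof of Theorem~\ref{thm:main}, with the hard classes still to be reduced to constant size. We follow their plan of deleting vertices while the graph is large, and Lemmas~\ref{lem:exchange} and~\ref{lem:exchangeq} are versions of their lemma. Their proof selects an independent set by averaging, sorts the classes, and schedules the moves by induction. Ours is a single exchange.

The classes, and the idea of examining the first token to enter one, go back to~\cite{IKO}. Passing tokens from class to class two at a time appears in~\cite{Cranston,BC}, and the order of a class in an embedding is used in~\cite{Cranston,CMP}. Lemma~\ref{lem:count} is a standard contraction argument~\cite{LRRS,Gajarsky}, which we include in full. The repeated enlargement of a vertex set in Section~\ref{sec:minor} is modeled on the proof of the sunflower lemma and on~\cite{Drange}; related iterations appear in~\cite{BMP,BDP}.

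\section{Main General Theorem}\label{sec:main}

\subsection{Proof Overview and Key Lemmas}

Throughout, $(G,I_s,I_t)$ is the instance and $X:=I_s\cup I_t$. A vertex $v\notin X$ is \emph{irrelevant} if $(G-v,I_s,I_t)$ has the same answer as $(G,I_s,I_t)$. To get a kernel of size $f(k)$, it suffices to find an irrelevant vertex in polynomial time whenever $|V(G)|>f(k)$, since we can delete it and repeat.

An independent $k$-set is \emph{loose} if it shares at least $k-1$ vertices with an independent $(k+1)$-set. In other words, we can lift one token and put down two. A graph is \emph{roomy} if all of its loose sets are equivalent. A \emph{neighbor} of a vertex set is a neighbor of at least one of its vertices.

We use three lemmas. The first finds many sets with the same neighbors, the second shows that large sparse graphs are roomy, and the third is our reduction rule.

\begin{lemma}\label{lem:count}
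Let $d,m\ge1$, let $G$ be a graph all of whose minors are $d$-degenerate, and let $\emptyset\ne Z\subseteq V(G)$. Among any $m2^d|Z|$ disjoint connected vertex sets of $G-Z$, there are $m$ that have the same set $Y$ of neighbors in $Z$, with $|Y|\le d+1$.
\end{lemma}

\begin{lemma}\label{lem:exchange}
Let $p$ be a positive integer. A graph $G$ is roomy if it has an independent set $M$ of size $pk$ and satisfies the following condition.
\begin{itemize}
\item[$(*)$] For every $Z\subseteq V(G)$ with $|Z|\ge2$, any $p(|Z|-1)$ vertices outside $Z$ include two that together have at most two neighbors in $Z$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:rule}
Let $C\subseteq V(G)\setminus X$ and $Y\subseteq X$, with every vertex of $C$ adjacent to every vertex of $Y$. Let $a,b,v\in C$ be distinct, with $a,b$ nonadjacent and $N(a)\cup N(b)\subseteq Y\cup C$. If $G-v$ is roomy, then $v$ is irrelevant.
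\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Mader~\cite{Mader} proved that for each graph $H$ there is an integer $d\ge1$ such that every $H$-minor-free graph is $d$-degenerate, and hence $(d+1)$-colorable. Take this $d$ for $H=K_{3,r}$, and let $c:=(r+3)2^d$. We always apply Lemma~\ref{lem:count} with $m=r+3$, so it requires $c|Z|$ sets. It then gives $|Y|\le2$, since otherwise three vertices of $Y$ and $r$ of the sets form a $K_{3,r}$-minor. Note also that any $r+3$ vertices include two that are nonadjacent.

Suppose that $|V(G)|>6c^2k$. For every vertex $v$, the graph $G-v$ has an independent set of size $2ck$, as $d+1\le c$. By Lemma~\ref{lem:count}, applied to single vertices, it satisfies $(*)$ with $p=2c$. So $G-v$ is roomy by Lemma~\ref{lem:exchange}.

A \emph{piece} is a single vertex, or a pair of adjacent vertices, of $G-X$. Greedily choose a maximal family $\mathcal F$ of disjoint pieces whose number of neighbors in $X$ is different from~$2$.

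\smallskip\noindent
\textbf{Case 1: $|\mathcal F|\ge c|X|$.}
By Lemma~\ref{lem:count}, some $r+3$ pieces of $\mathcal F$ have the same set $Y$ of neighbors in $X$. Since $|Y|\ne2$, we have $|Y|\le1$. In these pieces choose two nonadjacent vertices $a,b$ and a third vertex $v$. In each of $I_s$ and $I_t$, we can lift one token so that $Y$ is unoccupied, and then add $a$ and $b$. So both sets are loose in $G-v$. Hence they are equivalent in $G-v$, and $v$ is irrelevant.

\smallskip\noindent
\textbf{Case 2: $|\mathcal F|<c|X|$.}
Let $Z$ be the union of $X$ and the pieces of $\mathcal F$. By maximality, every piece outside $Z$ has exactly two neighbors in $X$. That is, each vertex of $G-Z$ has exactly two neighbors in $X$, and adjacent vertices of $G-Z$ have the same two.

We have $(c+1)|Z|\le(c+1)(2c+1)2k\le6c^2k<|V(G)|$. So by Lemma~\ref{lem:count}, some $r+3$ vertices outside $Z$ have the same set $Y$ of neighbors in $Z$, with $|Y|\le2$. These vertices already have two neighbors in $X$, so $Y\subseteq X$. Among them choose two nonadjacent vertices $a,b$ and a third vertex $v$. Let $C:=\{u\notin X:N(u)\cap X=Y\}$, so that $a,b,v\in C$. The neighbors of $a$ and $b$ in $Z$ lie in $Y$, and their neighbors outside $Z$ lie in $C$. Thus $v$ is irrelevant by Lemma~\ref{lem:rule}.

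\smallskip
In both cases we find $v$ in polynomial time by comparing neighborhoods. This gives a kernel of size $6c^2k$.
\end{proof}

\subsection{Counting Neighborhoods}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Start with the edgeless graph $Q$ on $Z$, and consider the given sets one at a time. If the current set has two neighbors in $Z$ that are not yet adjacent in $Q$, then join one such pair and mark the set. In the end, the neighbors in $Z$ of each unmarked set form a clique of $Q$, possibly empty.

Contracting each marked set into one end of its edge shows that $Q$ is a minor of $G$. So we can order $Z$ so that each vertex has at most $d$ later neighbors in $Q$. Thus $Q$ has at most $d|Z|$ edges, and its cliques have size at most $d+1$. Each vertex comes first in at most $2^d$ cliques, and the last vertex in only one, so there are at most $2^d|Z|$ cliques, including the empty one. Since at most $d|Z|<2^d|Z|$ sets are marked, more than $(m-1)2^d|Z|$ are unmarked. Hence $m$ of them give the same clique.
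\end{proof}

\subsection{Moving the Tokens}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Tokens move freely within an independent set, so all of its $k$-subsets are equivalent. It therefore suffices to show that each loose set $S$ is equivalent to a subset of $M$. Since $S$ is loose, there is an independent $(k+1)$-set $J$ whose $k$-subsets are equivalent to $S$. Among all such sets, choose $J$ with $|J\cap M|$ maximum. If $|J\cap M|\ge k$, then we are done. Otherwise $Z:=J\setminus M$ has at least two vertices, and
\[
|M\setminus J|\ \ge\ p(k-|J\cap M|)\ =\ p(|Z|-1).
\]
By $(*)$, there are distinct $a,b\in M\setminus J$ and distinct $x,y\in Z$ such that neither $a$ nor $b$ has a neighbor in $Z\setminus\{x,y\}$. As $M$ is independent, so is $J':=(J\setminus\{x,y\})\cup\{a,b\}$. The jump from $y$ to $a$ turns $J\setminus\{x\}$ into $J'\setminus\{b\}$, so the $k$-subsets of $J'$ are equivalent to $S$. This contradicts the choice of $J$.
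\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rule}]
Every sequence of jumps in $G-v$ is valid in $G$. Conversely, take a sequence from $I_s$ to $I_t$ in $G$. If it avoids $C$, then it is valid in $G-v$. Otherwise, consider its first jump into $C$, which moves the token on some vertex $z$ of the current set $S$. The set $S\setminus\{z\}$ avoids $C$. It also avoids $Y$, since the token lands on a vertex adjacent to all of $Y$. Hence $(S\setminus\{z\})\cup\{a,b\}$ is independent. So in $G-v$, the set $S$ is loose and is equivalent to $I_s$. Reading the sequence backwards shows that $I_t$ is also equivalent in $G-v$ to a loose set. Since $G-v$ is roomy, $I_s$ and $I_t$ are equivalent there.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Smaller Kernel for Planar Graphs}\label{sec:planar}

We keep Lemmas~\ref{lem:exchange} and~\ref{lem:rule}, and we replace Lemma~\ref{lem:count} by Euler's formula. The vertices $a,v,b$ will be consecutive common neighbors of two vertices of $I_s$.

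\subsection{First Observations}

\begin{lemma}\label{lem:euler}
Let $G$ be planar.
\begin{itemize}
\item[(a)] If $Z\subseteq V(G)$ and $|Z|\ge2$, then at most $2|Z|-4$ vertices outside $Z$ have three or more neighbors in $Z$.
\item[(b)] If $|V(G)|\ge25k$, then $G$ is roomy.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If there are $s\ge1$ such vertices, then their edges to $Z$ form a bipartite planar graph. So $3s\le2(s+|Z|)-4$.

(b) The Five Color Theorem gives an independent set of size $5k$, so by Lemma~\ref{lem:exchange} it suffices to check $(*)$ with $p=5$. Take $5|Z|-5$ vertices outside $Z$. If two of them have the same two-element neighborhood in $Z$, then we are done. Otherwise, those with exactly two neighbors in $Z$ correspond to the edges of a simple planar graph on $Z$, so they number at most $3|Z|-5$. By (a), at least four of our vertices have at most one neighbor in $Z$, and any two of these will do.
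\end{proof}

\subsection{Size of the Kernel}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Suppose that $|V(G)|>27k$. By Lemma~\ref{lem:euler}(b), $G-v$ is roomy for every vertex $v$. If $I_s$ and $I_t$ are both loose, then at most four vertices outside $X$ are needed to witness this, and every other vertex outside $X$ is irrelevant. So by symmetry assume that $I_s$ is not loose. We show that Lemma~\ref{lem:rule} applies.

Since $I_s$ is not loose, every vertex outside $I_s$ has a neighbor in $I_s$. For the same reason, for each $x\in I_s$, the set $P_x$ of vertices whose only neighbor in $I_s$ is $x$ is a clique. As $G$ contains no $K_5$, we have $|P_x|\le3$. Let $R$ be the set of vertices outside $X$ with exactly two neighbors in $I_s$. Discarding $X$, the sets $P_x$, and the vertices counted by Lemma~\ref{lem:euler}(a), we get
\[
|R|>27k-2k-3k-2k=20k.
\]

Draw $G$ on the sphere. Regard each vertex of $R$, with its two edges to $I_s$, as a single edge. This gives a drawing of a loopless multigraph $\Gamma$ with vertex set $I_s$ and edge set $R$. A \emph{lens} is a face whose whole boundary is a cycle of two parallel edges. A lens is \emph{empty} if no vertex of $G$ lies inside it.

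We claim that $\Gamma$ has at least $|R|-5k$ empty lenses. Add bridges to $\Gamma$ until it is connected; this creates no lens. The result has $e\ge|R|$ edges and $e-k+2$ faces, and each face other than a lens has length at least $3$. If it has $\ell$ lenses, then $2e\ge3(e-k+2)-\ell$. So $\Gamma$ has at least $|R|-3k$ lenses. A vertex of $G$ inside a lens is not in $I_s\cup R$ and has at most two neighbors in $I_s$, so it lies in $I_t$ or in some $P_x$. Each clique $P_x$ meets at most one face of $\Gamma$. Thus at most $2k$ lenses are nonempty, which proves the claim.

The edges of $\Gamma$ with a given pair of ends cut the sphere into cyclically arranged regions. Fix a direction for each such cyclic order, and write $u^+$ for the successor of $u\in R$. Call $u$ \emph{good} if the region from $u$ to $u^+$ is an empty lens. Each empty lens arises from exactly one $u$, so at most $5k$ elements of $R$ are not good. Since $u\mapsto u^+$ is a permutation of $R$ and $|R|>4\cdot5k$, there is some $u$ for which
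\[
u,\qquad a:=u^+,\qquad v:=a^+,\qquad b:=v^+
\]
are all good. Let $Y$ be their pair of ends, and let $C$ be the set of all elements of $R$ with these ends.

If $|C|\le3$, then every region cut out by $C$ is empty, so $|V(G)|\le5$, a contradiction. Hence $u,a,v,b$ are distinct. The two lenses beside $a$ are empty, so $N(a)\subseteq Y\cup\{u,v\}$. Likewise $N(b)\subseteq Y\cup\{v,b^+\}$. In particular, $a$ and $b$ are nonadjacent, and $v$ is irrelevant by Lemma~\ref{lem:rule}. Testing looseness, and finding $Y,a,b,v$, take polynomial time by exhaustive search.
\end{proof}

\section{Excluding an Arbitrary Minor}\label{sec:minor}

\subsection{Proof Outline and Construction}

Fix $H$, let $d\ge1$ be such that all $H$-minor-free graphs are $d$-degenerate, and let $q:=d+1$. All graphs in this section are $H$-minor-free, and implied constants depend only on $d$. We now trade one token for $q$ tokens. An independent $k$-set is \emph{$q$-loose} if it shares at least $k-1$ vertices with an independent set of size $k-1+q$. We will find a set $W$ of size $O(k)$ that the tokens can leave only from a $q$-loose position.

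\begin{lemma}\label{lem:exchangeq}
In a graph with at least $q^32^dk$ vertices, all $q$-loose sets are equivalent.
\end{lemma}

\begin{proof}
The graph is $q$-colorable and $qk\ge k-1+q$, so we can fix an independent set $M$ of size $q2^d(k-1+q)$. Given a $q$-loose set $S$, choose an independent $(k-1+q)$-set $J$ whose $k$-subsets are equivalent to $S$, with $|J\cap M|$ maximum. It suffices to show that $|J\cap M|\ge k$. If not, then $Z:=J\setminus M$ has at least $q$ vertices, and $|M\setminus J|\ge q2^d|Z|$. By Lemma~\ref{lem:count}, some $q$ vertices of $M\setminus J$ together have at most $q$ neighbors in $Z$. Exchange them for $q$ vertices of $Z$ that include these neighbors. The new set is independent and shares $k-1$ vertices with $J$, so its $k$-subsets are equivalent to $S$. This contradicts the choice of $J$.
\end{proof}

Given $W\subseteq V(G)$ and vertices $u,v\notin W$, possibly equal, call $u$ a \emph{substitute} for $v$ if $N(u)\cap W\subseteq N(v)$.

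\begin{construction}\label{con}
Let $G$ have at least $q^32^dk$ vertices.
\begin{enumerate}
\item[(1)] Start with $W:=X$. While some $v\notin W$ has fewer than $q^2$ substitutes with respect to the current set $W$, add $v$ to $W$.
\item[(2)] Sort the vertices outside $W$ into classes by their neighborhoods in $W$. Keep $W$, and keep $q^2$ vertices of each class, or the whole class if it is smaller.
\item[(3)] If fewer than $q^32^dk$ vertices are kept, then keep arbitrary further vertices to reach this number. Let $G'$ be the subgraph induced by the kept vertices.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:W}
At the end of step (1), we have $|W|=O(k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
If $|V(G)|<q^32^dk$, then output $G$. Otherwise output $G'$, which takes polynomial time to construct. By Lemma~\ref{lem:count}, step (2) keeps fewer than $(q^2+1)2^d|W|$ vertices outside $W$. So $|V(G')|=O(k)$ by Lemma~\ref{lem:W}.

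The substitutes for a vertex $v\notin W$ form a union of classes with at least $q^2$ vertices. So at least $q^2$ of them lie in $G'$, and $q$ of these are pairwise nonadjacent.

It remains to show that if $G$ has a sequence from $I_s$ to $I_t$, then so does $G'$. This is clear if the sequence stays in $W$. Otherwise, its first jump out of $W$ goes from a vertex $z$ of some set $S\subseteq W$ to a vertex $v\notin W$. The set $S\setminus\{z\}$ contains no neighbor of $v$, and hence no neighbor of a substitute for $v$. So in $G'$, the set $S$ is $q$-loose and is equivalent to $I_s$. The same argument applies to $I_t$, and Lemma~\ref{lem:exchangeq}, applied to $G'$, finishes the proof.
\end{proof}

\subsection{Bounding the Size of \texorpdfstring{$W$}{W}}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
We work in $G[W]$, and we order $W$ by time of insertion, with $X$ first. Draw an arc from each vertex to each of its first $q+1$ neighbors, or to all of its neighbors if it has fewer. Let $L:=2^q$, and let $B(u)$ be the set of vertices reachable from $u$ along at most $L$ arcs. Then $u\in B(u)$ and $|B(u)|\le\beta:=(q+2)^L$. We prove the following claim.

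\begin{quote}
For every $Z$ with $X\subseteq Z\subseteq W$, there is a set $Z^*\subseteq W\setminus Z$ of size $O(|Z|)$ that meets $B(u)$ for every $u\in W\setminus Z$.
\end{quote}

The claim implies the lemma. Indeed, let $Z_0:=X$ and $Z_{i+1}:=Z_i\cup Z_i^*$, so that $|Z_\beta|=O(k)$. If some $u$ lay in $W\setminus Z_\beta$, then $B(u)$ would contain $u$ and a vertex of each of the disjoint sets $Z_0^*,\dots,Z_{\beta-1}^*$. This is impossible, so $W=Z_\beta$.

To prove the claim, sort $W\setminus Z$ into classes by neighborhoods in $Z$, and let $f(u)$ be the first vertex in the class of $u$. If an arc leads from $u\in W\setminus Z$ to a vertex outside $Z$ that precedes $f(u)$, then choose one such vertex as the \emph{parent} of $u$. Otherwise call $u$ a \emph{root}.

There are fewer than $q^22^d|Z|$ roots. If not, then by Lemma~\ref{lem:count} some $q^2$ roots lie in one class with at most $q$ neighbors in $Z$. Let $v$ be the first vertex of this class, and let $u$ be any of these roots. The first neighbor of $u$ outside $Z$, if there is one, receives an arc from $u$, so it does not precede $v$. Hence every neighbor of $u$ that precedes $v$ lies in $Z$, and so is adjacent to $v$. Also $u$ itself does not precede $v$. Thus all $q^2$ roots were substitutes for $v$ when $v$ was inserted, contrary to step (1).

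A \emph{chain} is a sequence of $L+1$ vertices in which each vertex after the first is the parent of the one before. Along a chain $f$ strictly decreases, so its vertices have $2^q+1$ distinct neighborhoods in $Z$. A chain is therefore a connected set with more than $q$ neighbors in $Z$. By Lemma~\ref{lem:count} with $m=1$, a maximal family of disjoint chains has fewer than $2^d|Z|$ members. Let $Z^*$ consist of the vertices of these chains and all the roots, so that $|Z^*|\le(L+1+q^2)2^d|Z|$.

Finally, start from any $u\in W\setminus Z$ and pass to the parent up to $L$ times. We stay in $B(u)$. Either we reach a root, or we trace a chain, which meets the family by maximality. In both cases $B(u)$ meets $Z^*$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BC} N.~Bousquet and D.~W. Cranston. A linear kernel for independent set reconfiguration in planar graphs. arXiv:2506.03319. Preliminary version in \emph{STACS 2026}.

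\bibitem{BDP} N.~Bousquet, L.~De~Meyer, and T.~Pierron. Linear and polynomial kernels for independent set reconfiguration in sparse graphs. arXiv:2612.18743, 2026.

\bibitem{BMP} N.~Bousquet, A.~Mary, and A.~Parreau. Token jumping in minor-closed classes. In \emph{FCT 2017}. arXiv:1706.09608.

\bibitem{BMNS} N.~Bousquet, A.~E. Mouawad, N.~Nishimura, and S.~Siebertz. A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems. arXiv:2204.10526, 2022.

\bibitem{Cranston} D.~W. Cranston. Token jumping in planar graphs has linear sized kernels. Preprint, arXiv:2401.09543, 2024.

\bibitem{CMP} D.~W. Cranston, M.~M\"uhlenthaler, and B.~Peyrille. A simple quadratic kernel for token jumping on surfaces. arXiv:2408.04743, 2024.

\bibitem{Drange} P.~G. Drange et al. Kernelization and sparseness: the case of dominating set. In \emph{STACS 2016}. arXiv:1411.4575.

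\bibitem{Gajarsky} J.~Gajarsk\'y et al. Kernelization using structural parameters on sparse graph classes. \emph{J. Comput. System Sci.}, 84:219--242, 2017.

\bibitem{HD} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.}, 343:72--96, 2005.

\bibitem{IKO} T.~Ito, M.~Kami\'nski, and H.~Ono. Fixed-parameter tractability of token jumping on planar graphs. In \emph{ISAAC 2014}, LNCS 8889, pages 208--219.

\bibitem{KMM} M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.}, 439:9--15, 2012.

\bibitem{LRRS} A.~Langer, F.~Reidl, P.~Rossmanith, and S.~Sikdar. Linear kernels on graphs excluding topological minors. arXiv:1201.2780, 2012.

\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 174:265--268, 1967.

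\end{thebibliography}
}

\end{document}
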